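\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathcal R_{d_0}}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Jordan mating of rational maps]{Jordan mating is possible for many rational maps, but not for all}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be post-critically finite rational maps of degrees $d_1$ and $d_2$, each with a fixed super-attracting Jordan basin of degree $d_0$ which no other critical orbit enters. Zhang proved that gluing them along the basin boundaries yields a rational map if $f$ is a polynomial, and asked whether this is so for every $f$. We weaken his hypothesis to $\rho(f)\le 1$, where $\rho(f)$ is the growth rate of a combinatorial modulus. We also answer his question in the negative for all $d_1,d_2>d_0\ge2$, and show that the bound $1$ is optimal.
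\end{abstract}

\subjclass[2020]{Primary: 37F20; Secondary: 37F10}

\maketitle

\section{Introduction}

The mating of Douady and Hubbard combines two polynomials by deleting their basins of infinity and identifying the boundaries. Even when the result is a branched covering of a sphere, it need not be equivalent to a rational map \cite{ST}. Zhang \cite{Zh} studied this operation for rational maps whose deleted basins are Jordan domains, and named it \emph{Jordan mating}. We begin by recalling his construction.

For $d_0\ge2$, let $\R$ be the set of post-critically finite rational maps $f$ with a marked fixed Fatou component $D_f$ such that $D_f$ is a Jordan domain, $f:D_f\to D_f$ has degree $d_0$, and the only critical orbit meeting $D_f$ is that of its center $o_f$. We write $P_f$ for the post-critical set and put
\[
X_f=\Chat\setminus D_f,\qquad Q_f=P_f\setminus\{o_f\}.
\]
Thus $f(Q_f)\subset Q_f\subset X_f$. Let $f,g\in\R$ have degrees $d_1,d_2$. B\"ottcher coordinates give $d_0-1$ orientation reversing homeomorphisms $\Phi:\partial D_g\to\partial D_f$ conjugating $g$ to $f$. Choose one, and extend it to a homeomorphism of $\Chat$ with $\Phi(X_g)=\overline{D_f}$. Gluing $X_f$ to $X_g$ by $\Phi$ gives a sphere $S$, in which the two boundaries become one circle $\T$. Define $F:S\to S$ by
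\[
F=\begin{cases}
f&\text{on } f^{-1}(X_f),\\
\Phi^{-1}\circ f&\text{on } f^{-1}(D_f)\setminus D_f,\\
g&\text{on } g^{-1}(X_g),\\
\Phi\circ g&\text{on } g^{-1}(D_g)\setminus D_g.
\end{cases}
\]
This is a branched covering of degree $d_1+d_2-d_0$ with $P_F=Q_f\cup Q_g$, and its Thurston equivalence class does not depend on how $\Phi$ is extended. We call $F$ a \emph{Jordan mating} of $f$ and $g$. It is \emph{realizable} if it is Thurston equivalent to a rational map.

Zhang proved that $F$ is realizable when $f$ or $g$ is a polynomial, and asked whether it is always realizable \cite[Question 1]{Zh}. The later work known to us concerns two polynomials. Wu and Zhang \cite{WZ} glue non-renormalizable polynomials which need not be post-critically finite, and Wu \cite{Wu} remarks that for two polynomials other critical orbits may be allowed to enter the marked basins. Here we stay in $\R$ and let both maps be rational. The following number takes the place of the polynomial hypothesis.

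\begin{defi}
Let $f\in\R$. An \emph{essential loop} is a closed path in $\Chat\setminus Q_f$, based at $o_f$, which is not contractible in $\Chat\setminus Q_f$. Let $G\subset X_f$ be a finite connected graph whose vertex set contains $Q_f$. Let $G_n=f^{-n}(G)$, with the preimages of the vertices of $G$ as vertices. A weight $\xi\ge0$ on the edges of $G_n$ is \emph{admissible} if, for every essential loop avoiding the vertices of $G_n$, the weights of the edges it meets add up to at least $1$. Set
\[
M_n(G)=\inf_{\xi\text{ admissible}}\ \sum_e\xi(e)^2,\qquad
\rho(f)=\inf_G\ \liminf_{n\to\infty}M_n(G)^{1/n}.
\]
\end{defi}

\begin{main}
Let $d_0\ge2$.
\begin{enumerate}
\item If $f,g\in\R$ and $\min\{\rho(f),\rho(g)\}\le1$, then every Jordan mating of $f$ and $g$ is realizable. For arbitrary $f,g\in\R$, the leading eigenvalue of any Thurston obstruction of a Jordan mating is strictly less than $\min\{\rho(f),\rho(g)\}$.
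\item For all $d_1,d_2>d_0$ there are hyperbolic maps $f,g\in\R$ of degrees $d_1,d_2$ with
\[
\rho(f)<1+\frac1{d_1-d_0+1},\qquad \rho(g)<1+\frac1{d_2-d_0+1},
\]
which have a non-realizable Jordan mating. There is also a hyperbolic pair in $\R$ none of whose Jordan matings is realizable.
\item Suppose $f\in\R$ has at most three post-critical points, or is a blown-up tree map in the sense of \S4. Then all Jordan matings of $f$ with all $g\in\R$ are realizable if and only if $\rho(f)\le1$.
\end{enumerate}
\end{main}

Polynomials satisfy $\rho\le1$, as do many other maps (\S2), so (1) strictly extends Zhang's theorem. Part (2) answers his question in the negative, already for two cubic maps. Its range of degrees cannot be enlarged, since $d_1=d_0$ forces $f$ to be conjugate to a polynomial. It also shows that the constant $1$ in (1) cannot be increased, even if the bound is imposed on both maps. As in \cite{ST}, the obstructions are not Levy cycles; in fact no Jordan mating has a Levy cycle (Lemma~\ref{levy}).

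To prove (1) we cut an obstruction along $\T$, as Zhang does, and pull it back. The pieces whose whole orbit stays in $X_f$ can be completed to essential loops. We show that on average they make up an exponentially small proportion of the pulled back curves. An obstruction thus supplies many short essential loops, and $M_n(G)$ must grow exponentially. Combinatorial moduli are classical \cite{Ca}, and they have been related to Thurston obstructions in other ways in \cite{HP,Th}. For (2) and (3) we start from the mating of a topological polynomial with its mirror image and blow up arcs, by the surgery of Pilgrim and Tan \cite{PT}. We blow up enough arcs to make the basins Jordan domains, but too few to destroy the obstruction.

We have not been able to decide whether (3) holds without a hypothesis on $f$.

\begin{que}
Does every $f\in\R$ with $\rho(f)>1$ have a non-realizable Jordan mating with some $g\in\R$?
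\end{que}

\section{Examples}

If $H$ is a connected subgraph of $G_n$ containing $Q_f$, then the components of $\Chat\setminus H$ are simply connected and miss $Q_f$. So $H$ meets every essential loop, and
\begin{equation}\label{sub}
M_n(G)\le\#\{\text{edges of }H\}.
\end{equation}

\begin{exa}
Let $f\in\R$ be a polynomial. If $o_f=\infty$, the Julia set is a Jordan curve, so $f$ is conjugate to $z^{d_0}$ and there are no essential loops. Otherwise $\infty\in Q_f$. For $x\in Q_f$, a simple path in $G$ from $f^n(x)$ to $\infty$ lifts to a path in $G_n$ from $x$ to $\infty$. The union of these lifts has a bounded number of edges, so $\rho(f)\le1$ by \eqref{sub}.
\end{exa}

\begin{exa}
Suppose $G$ can be chosen so that $f$ maps $G$ into itself, vertices to vertices, and the number of edges of $G_n$ contained in $G$ grows subexponentially. That is, $f|_G$ has zero entropy. Taking $H=G$ in \eqref{sub} gives $\rho(f)\le1$. The effect of such graphs on obstructions is studied in \cite{PT,Pa}.
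\end{exa}

\begin{exa}
For integers $N,\mu\ge2$ let $C_N$ be the Chebyshev polynomial, $C_N(\cos t)=\cos Nt$, and put
\[
f_{N,\mu}=\frac{(C_N+1)^\mu+(C_N-1)^\mu}{(C_N+1)^\mu-(C_N-1)^\mu}.
\]
This map has degree $N\mu$ and post-critical set $\{-1,1,\infty\}$. It is not conjugate to a polynomial, since it has no totally ramified fixed point. The preimage of $[-1,1]$ is a chain of $N$ bundles, each made of $\mu$ parallel edges. By \S4, $f_{N,\mu}\in\mathcal R_N$ with the basin of $\infty$ marked, and all its Jordan matings are realizable if and only if $N\le\mu$.

By Lemma~\ref{double}, one Jordan mating of $f_{N,\mu}$ with itself has a curve with $N$ preimages homotopic to it, each of degree $2\mu-1$. This is an obstruction when $N\ge2\mu-1$. Thus an explicit counterexample to Zhang's question is
\[
f(z)=g(z)=\frac12\Big(4z^3-3z+\frac1{4z^3-3z}\Big).
\]
\end{exa}

\section{Proof of the first part of the main theorem}

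We use Thurston's theorem \cite{DH} in its marked form \cite{BCT,PT}. Let $F$ be a post-critically finite branched covering of the sphere and $Z\supset P_F$ a finite forward invariant set. A Jordan curve avoiding $Z$ is \emph{non-peripheral} if it has at least two points of $Z$ on each side. A \emph{multicurve} $\Gamma$ is a finite family of disjoint, pairwise non-homotopic, non-peripheral curves. For $\delta,\gamma\in\Gamma$ draw an \emph{arrow} $a$ from $\delta$ to $\gamma$ for each component $\gamma_a$ of $F^{-1}(\gamma)$ homotopic to $\delta$, and let $\deg a$ be the degree of $F:\gamma_a\to\gamma$. Let $\lambda(\Gamma)$ be the spectral radius of the matrix whose $(\delta,\gamma)$ entry is the sum of $1/\deg a$ over these arrows. We call $\Gamma$ an \emph{obstruction} if $\lambda(\Gamma)\ge1$. It then contains an obstruction with irreducible matrix and the same eigenvalue. The theorem says that \emph{if $F$ has a periodic critical point, then $(F,Z)$ is equivalent to a rational map if and only if it has no obstruction.}

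Now let $F$ be a Jordan mating of $f,g\in\R$, let $Z=P=P_F$, and let $\Gamma$ be an irreducible obstruction with eigenvalue $\lambda$. We choose its curves to cross $\T$ as few times as possible. A \emph{word} $w=a_1\cdots a_n$ is a directed path of arrows. We write $|w|=n$ and $\deg w=\prod\deg a_i$. By the Perron--Frobenius theorem there are numbers $x_\gamma>0$ such that, for all $\delta\in\Gamma$ and all $n$,
\begin{equation}\label{PF}
\sum_{|w|=n,\ w\text{ from }\delta}\frac{x_{\mathrm{end}(w)}}{\deg w}=\lambda^nx_\delta .
\end{equation}

The components of $f^{-1}(D_f)\setminus D_f$ and $g^{-1}(D_g)\setminus D_g$ are disks in $S$ containing no point of $P$. We call them \emph{bubbles}. Since $F^n=f^n$ on $f^{-n}(X_f)$, uniqueness of path lifting gives the following rule.
\begin{itemize}
\item[(L)] If a path in $X_f\setminus P$ starts on $\T$, then each of its lifts by $F^n$ which starts on $\T$ is a lift by $f^n$. The same holds for $g$. Such lifts of paths in $\T\setminus P$ stay in $\T$.
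\end{itemize}

\begin{lema}\label{meet}
Every curve of $\Gamma$ meets $\T$.
\end{lema}

\begin{proof}
Suppose some $\gamma\in\Gamma$ lies in $Y=\inte X_f\setminus P$, say. A component of $F^{-1}(\gamma)$ is either a component of $f^{-1}(\gamma)$ or lies in a bubble. By irreducibility we may assume that all of $\Gamma$ lies in $Y$. In both $S\setminus P$ and $\Chat\setminus P_f$, the surface $Y$ is obtained by deleting a closed disk which contains marked points. So curves in $Y$ are homotopic in either surface if and only if they are homotopic in $Y$. Hence $\Gamma$ has the same matrix for $f$ as for $F$. As $f$ has no obstruction, some curve of $\Gamma$ is peripheral for $f$, necessarily around $o_f$. Its only non-contractible preimage is homotopic to it and has degree $d_0$. Then $\lambda=1/d_0$, a contradiction.
\end{proof}

A \emph{segment of type $f$} is a Jordan arc in $X_f\setminus P$ which meets $\T$ exactly in its endpoints, and similarly for $g$. A segment is \emph{trivial} if it is homotopic in $S\setminus P$, with fixed endpoints, to a path in $\T$. By minimality, $\T$ cuts each curve of $\Gamma$ into non-trivial segments of alternating types. These are the \emph{segments of $\Gamma$}.

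\begin{lema}\label{short}
Let $\sigma$ be a segment of type $f$. The diameters of its lifts by $f^n$ tend to zero uniformly. The number of these lifts which are non-trivial segments is bounded independently of $n$. The same holds for $g$.
\end{lema}

\begin{proof}
Since $\sigma$ is a compact arc disjoint from $P_f$, the first assertion follows from the expansion of the orbifold metric \cite[\S19]{Mi}.

Identify $\T$ with $\mathbb R/\mathbb Z$ so that $F(t)=d_0t$. Because $X_f$ is a closed Jordan domain, a segment $\sigma'$ of small diameter cuts off from it a disk of small diameter, bounded by $\sigma'$ and an arc $I(\sigma')\subset\T$. Choose $N$ so that for $n\ge N$ and every lift $\sigma'$ by $f^n$ which is a segment, this disk misses $P\setminus\T$ and $|I(\sigma')|<1/(2d_0)$. For $n>N$ we then have $|I(f(\sigma'))|=d_0|I(\sigma')|$. Hence $|I(\sigma')|\le d_0^{N-n}$. If $\sigma'$ is non-trivial, then $I(\sigma')$ contains a point of $P$, so the endpoints of $\sigma'$ are within $d_0^{N-n}$ of $P\cap\T$. But the endpoints on $\T$ of all the lifts form two sets of spacing $d_0^{-n}$, and each belongs to just one lift. This gives the bound.
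\end{proof}

The preimages of $\Gamma$ may cross $\T$ more often than necessary. The next lemma lets us keep track of the necessary crossings.

\begin{lema}\label{param}
To each word $w$ of length $n$ from $\delta$ to $\gamma$ one can assign a homeomorphism $h_w$ of $\delta$ onto a component $\gamma_w$ of $F^{-n}(\gamma)$ so that, with $\pi_w=F^n\circ h_w$, the following hold.
\begin{enumerate}
\item[(i)] The map $h_w$ is homotopic in $S\setminus P$ to the inclusion, by a homotopy which keeps the points of $\delta\cap\T$ on $\T$.
\item[(ii)] If $w=uv$, then $F^{|u|}\circ h_w=h_v\circ\pi_u$. In particular $\pi_w=\pi_v\circ\pi_u$.
\item[(iii)] Different words of the same length give disjoint curves $\gamma_w$.
\end{enumerate}
\end{lema}

\begin{proof}
For the empty word take the inclusion. Let $w=a$ be one arrow. In the universal cover of $S\setminus P$, the preimage of $\T\setminus P$ is a locally finite family of disjoint lines, each of which separates the plane. By minimality, a lift $\tilde\delta$ of $\delta$ crosses a sequence of distinct lines $L_i$, $i\in\mathbb Z$, once each. Lift a homotopy from $\delta$ to $\gamma_a$ to obtain a lift $\tilde\gamma_a$. Each track of this homotopy meets a bounded number of lines. So $\tilde\gamma_a$ passes from one side of each $L_i$ to the other, and its first crossings with the $L_i$ occur in the order of $i$. Send $\tilde\delta\cap L_i$ to the first crossing with $L_i$, and extend equivariantly to a homeomorphism $\tilde\delta\to\tilde\gamma_a$. This descends to $h_a$. Property (i) holds because the lines are connected and the cover is contractible.

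For $w=av$, take the homotopy from $\pi_a$ to $h_v\circ\pi_a$ given by (i), lift it by $F$ starting at $h_a$, and let $h_w$ be the final map. Then (i) follows from (L), and (ii) follows by induction from $F\circ h_w=h_v\circ\pi_a$. The map $h_w$ is a covering onto a component of $F^{-n}(\gamma)$. It has degree one, because the class of $\delta$ is not a proper power. Finally, lifting the homotopy from $\mathrm{end}(a)$ to $\gamma_v$ gives a bijection between the components of their preimages under $F$. So (iii) also follows by induction.
\end{proof}

The map $\pi_w:\delta\to\gamma$ is a covering of degree $\deg w$ which sends $\delta\cap\T$ into $\gamma\cap\T$. A \emph{$w$-cell} is an arc of $\delta$ which $\pi_w$ maps homeomorphically onto a segment of $\gamma$. We say that the cell lies \emph{over} this segment, and give it the same type. If $u$ is a prefix of $w$, every $u$-cell is a union of $w$-cells. A $w$-cell is \emph{pure} if for every prefix $u$ of $w$, including the empty word and $w$ itself, the $u$-cell containing it has type $f$.

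\begin{lema}\label{levy}
No non-empty closed word has degree one; that is, $F$ has no Levy cycle. The number of words of length $n$ from any given curve tends to infinity with $n$.
\end{lema}

\begin{proof}
Suppose $w$ goes from $\delta$ to $\delta$ and has degree one. Then $\pi_{w^k}$ is a homeomorphism permuting $\delta\cap\T$, so every segment of $\delta$ is a $w^k$-cell. By (L), $\gamma_{w^k}$ consists of a fixed number of lifts of segments of $\Gamma$ by $f^n$ or $g^n$, where $n=k|w|$. By Lemma~\ref{short} its diameter tends to zero. This is impossible for non-peripheral curves.

If only one arrow left each curve, the arrows would form a single cycle, and $\lambda\ge1$ would force its degree to be one. So two arrows leave some curve, and the second assertion follows from irreducibility.
\end{proof}

\begin{lema}\label{loss}
\textup{(a)} Some segment of $\Gamma$ of type $f$ separates two points of $Q_f$ in $X_f$.

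\textup{(b)} There is a word $u_0$ such that over every segment of $\mathrm{end}(u_0)$ lies a $u_0$-cell which is not pure.
\end{lema}

\begin{proof}
By Lemmas~\ref{short}, \ref{param}(iii) and \ref{levy}, there is no $\delta\in\Gamma$ with the following property:
\begin{itemize}
\item[($*$)] for every word $w$ from $\delta$, the curve $\gamma_w$ contains a non-trivial segment which is a lift of a segment of $\Gamma$ by $f^{|w|}$ or $g^{|w|}$.
\end{itemize}

Suppose (a) fails. Then each segment of $\Gamma$ of type $f$ is homotopic in $X_f\setminus Q_f$, with fixed endpoints, to an arc of $\T$. So each of its lifts by $f^n$ with one endpoint on $\T$ has both endpoints on $\T$. By (L), every segment of type $f$ in $\gamma_w$ is therefore a single such lift. One of these segments is non-trivial, since $\gamma_w$ cannot be homotoped off $\T$. This gives ($*$), a contradiction.

For (b), fix a segment $\tau$ of type $g$ in a curve of $\Gamma$. Suppose the number of $u$-cells in $\tau$ is bounded as $u$ ranges over the words from that curve. Choose $u$ for which it is largest, and a segment $\tau'\subset\pi_u(\tau)$ of $\delta=\mathrm{end}(u)$. By maximality, $\tau'$ is a single $w$-cell for every word $w$ from $\delta$. Then $h_w(\tau')$ is a lift of a segment of $\Gamma$ with both endpoints on $\T$, and it is non-trivial by Lemma~\ref{param}(i). With (L) this gives ($*$) again. So the number is unbounded, and $\pi_{u_0}(\tau)$ is a whole curve for some $u_0$. No cell in $\tau$ is pure.
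\end{proof}

Let $q(w)$ be the largest number of pure $w$-cells over one segment of $\mathrm{end}(w)$, divided by $\deg w$. Thus $q(w)\le1$ and $q(u_0)<1$.

\begin{lema}\label{decay}
There are $C>0$ and $0<\theta<1$ such that for all $n$,
\[
\sum_{|w|=n}\frac{q(w)}{\deg w}\le C(\theta\lambda)^n.
\]
\end{lema}

\begin{proof}
A pure $uv$-cell is mapped by $\pi_u$ onto a pure $v$-cell $e$. It is determined by $e$ and by the pure $u$-cell containing it, which lies over the segment containing $e$. Hence $q(uv)\le q(u)q(v)$. By irreducibility there is $N$ such that from every curve there starts a word of length $N$ containing $u_0$. For such a word $q<1$. Comparing with \eqref{PF}, we find $\theta<1$ such that
\[
\sum_{|w|=N,\ w\text{ from }\delta}\frac{q(w)\,x_{\mathrm{end}(w)}}{\deg w}\le(\theta\lambda)^Nx_\delta\qquad(\delta\in\Gamma).
\]
Iterating this inequality proves the lemma.
\end{proof}

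\begin{lema}\label{key}
We have $\lambda<\rho(f)$.
\end{lema}

\begin{proof}
Let $G$ be as in the definition of $\rho(f)$. An isotopy of $\Chat$ fixing $P_f$ lifts by $f^n$, so it does not change $M_n(G)$. We may therefore assume that $G\subset X_f$ meets the curves of $\Gamma$ in finitely many points, none of which is a vertex or lies on $\T$. Let $m$ be the number of these points and $K$ the number of segments of $\Gamma$. Let $\sigma\subset\delta$ be a segment given by Lemma~\ref{loss}(a), and let $w$ be a word of length $n$ from $\delta$.

We first construct an essential loop which meets $G_n$ only in the images under $h_w$ of pure $w$-cells. The segment $\sigma$ is the union of pure $w$-cells and of non-overlapping arcs $e$, each of which is a $u$-cell of type $g$ for some decomposition $w=uv$. For such an arc put $j=|u|$. By Lemma~\ref{param}, the path $F^j\circ h_w|_e=h_v\circ\pi_u|_e$ is homotopic in $S\setminus P$, with fixed endpoints, to a path whose interior lies in $\inte X_g$. Lifting this homotopy, we deform $h_w|_e$ into a path whose interior is mapped by $F^j$ into $\inte X_g$. The interior of this path misses $G_n$, because $F^j(G_n)\subset X_f$. Its endpoints miss $G_n$ too, because $F^n$ maps them to points where $\Gamma$ crosses $\T$.

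Make all these replacements in $h_w|_\sigma$. Identify $S$ with $\Chat$ by the identity on $X_f$ and by $\Phi$ on $X_g$, and join the two ends of the path to $o_f$ by internal rays of $D_f$. By Lemma~\ref{param}(i), the resulting loop is homotopic in $\Chat\setminus Q_f$ to the Jordan curve formed by $\sigma$ and two internal rays. That curve separates $Q_f$, so the loop is essential. It also avoids the vertices of $G_n$.

There are at most $Kq(w)\deg w$ pure $w$-cells, and the image of each meets $G_n$ in at most $m$ points. Let $\xi$ be admissible, and let $E_w$ be the sum of $\xi^2$ over the edges which meet $\gamma_w$. The Cauchy--Schwarz inequality gives $1\le mKq(w)(\deg w)E_w$, that is,
\[
\frac1{\deg w}\le\Big(\frac{q(w)}{\deg w}\Big)^{1/2}(mKE_w)^{1/2}.
\]
By Lemma~\ref{param}(iii), an edge of $G_n$ meets at most $m$ of the curves $\gamma_w$, so $\sum_wE_w\le m\sum\xi^2$. Now sum over $w$, and apply \eqref{PF}, the Cauchy--Schwarz inequality and Lemma~\ref{decay}. For some $c>0$ independent of $n$ we obtain
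\[
c\lambda^n\le\big(C(\theta\lambda)^n\big)^{1/2}\big(m^2KM_n(G)\big)^{1/2}.
\]
Hence $\liminf M_n(G)^{1/n}\ge\lambda/\theta$. Since $\theta$ does not depend on $G$, we get $\rho(f)\ge\lambda/\theta>\lambda$.
\end{proof}

To apply Thurston's theorem we still need a periodic critical point.

\begin{lema}\label{crit}
If $Q_f$ contains no periodic critical point of $f$, then $\rho(f)>1$.
\end{lema}

\begin{proof}
Normalize $o_f=\infty$. The set $\bigcup_nf^{-n}(D_f)$ is the whole Fatou set, so it is dense. An orbit in $\mathbb C$ passes through each critical point at most once, so the local degrees of all iterates along such orbits are bounded by some $k_0$.

Cover $X_f$ by finitely many round disks $U_i$ meeting $X_f$, such that the doubled disk $2U_i$ contains no point of $Q_f$ except possibly its center. Choose $N$ and smaller disks $U_i'\subset U_i\cap X_f\cap f^{-N}(D_f)$. Each component of $f^{-n}(2U_i)$ is the image of a univalent map $\psi:\D\to\mathbb C$ for which $f^n\circ\psi$ is an affine function of $z^k$, with $k\le k_0$. By Koebe's distortion theorem, each component $W$ of $f^{-n}(U_i)$ satisfies
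\[
(\diam W)^2\le\mathrm{const}\cdot\area\big(W\cap f^{-n}(U_i')\big).
\]
Put $A_n=\area f^{-n}(X_f)$, and let $B_n=\sum(\diam W)^2$, summed over all $i$ and $W$. Then $A_n\le\pi B_n\le\mathrm{const}\cdot(A_n-A_{n+N})$. It follows that $A_n$ and $B_n$ are $O(\vartheta^n)$ for some $\vartheta<1$.

Given $G$, cut its edges into finitely many arcs, each contained in some $U_i$. Each $W$ contains at most $k_0$ lifts of each arc. Hence the edges of $G_n$ satisfy $\sum(\diam e)^2=O(\vartheta^n)$. The set $Q_f$ contains two points $x\ne y$, since otherwise $f$ would be conjugate to $z^{d_0}$. A line perpendicular to $[x,y]$ and separating $x$ from $y$ is an essential loop. Integrating the admissibility condition over these lines gives
\[
|x-y|\le\sum_e\xi(e)\diam e\le\Big(\sum_e\xi(e)^2\Big)^{1/2}O(\vartheta^{n/2}).
\]
Thus $\rho(f)\ge1/\vartheta>1$.
\end{proof}

Lemma~\ref{key}, applied to $f$ and to $g$, gives the eigenvalue bound in part (1). If $\rho(f)\le1$, then $F$ has no obstruction, and it has a periodic critical point by Lemma~\ref{crit}. So $F$ is realizable. The same applies if $\rho(g)\le1$. This proves part (1).

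\section{Proof of the second and third parts}

Let $\Delta=\Chat\setminus\D$. A \emph{tree map} $(p,T,V)$ consists of an orientation preserving branched covering $p$ of $\Chat$ and a finite tree $T\subset\D$ with vertex set $V$ and at least one edge. We require that $p(z)=z^{d_0}$ on $\Delta$, that $p$ maps each of $\D$, $T$ and $V$ into itself, and that $V$ contains all critical values in $\D$. Then $T'=p^{-1}(T)$ is a tree containing $T$, with vertex set $p^{-1}(V)$. We call its edges \emph{small edges}.

Let $\G$ be the directed graph whose nodes are the edges of $T$, and in which each small edge $\epsilon\subset e$ is an arrow from $e$ to $p(\epsilon)$. For a positive function $t$ on the arrows, let $A(t)$ be the weighted adjacency matrix and $s(t)$ its spectral radius. The variational principle \cite[Chapter 9]{Wa} states that
\begin{equation}\label{var}
\log s(t)=\max_\eta\Big\{h(\eta)+\int\log t\,d\eta\Big\}.
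\end{equation}
Here $\eta$ runs over the shift invariant probability measures on the space $\Sigma$ of bi-infinite paths in $\G$, and $h$ is the entropy. The maximum is attained by an ergodic measure.

We now blow up arcs as in \cite{PT}. Choose finitely many arcs $\alpha\subset T'$ with disjoint interiors, and integers $\mu(\alpha)\ge2$. Each $\alpha$ must be a union of small edges on which $p$ is injective, and its interior must contain no point of $V$ and no branch point of $T'$. Thicken $\alpha$ to a thin lens with the same endpoints, made of $\mu(\alpha)$ parallel copies of $\alpha$, including $\alpha$ itself, and the $\mu(\alpha)-1$ bigons between them. Let $c$ be a map which collapses each lens onto its arc, is injective off the lenses, and is the identity on $T'\cup\Delta$. Define $p_\mu=p\circ c$ outside the open bigons, and let $p_\mu$ map each open bigon of $\alpha$ homeomorphically onto $\Chat\setminus p(\alpha)$.

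Then $p_\mu$ is a branched covering of degree $d_0+\sum(\mu(\alpha)-1)$. It agrees with $p$ on $T'\cup\Delta$, its critical values lie in $Z=V\cup\{\infty\}$, and the endpoints of each $\alpha$ are critical points. For a small edge $\epsilon$ put $\mu(\epsilon)=\mu(\alpha)$ if $\epsilon\subset\alpha$, and $\mu(\epsilon)=1$ if $\epsilon$ lies in no $\alpha$. We impose the following condition.
\begin{itemize}
\item[(C)] Every directed cycle of $\G$ contains an arrow with $\mu\ge2$.
\end{itemize}

\begin{lema}\label{tree}
Under \textup{(C)}, $(p_\mu,Z)$ is equivalent to a hyperbolic rational map $f$. With the basin of the point corresponding to $\infty$ marked, $f\in\R$ and $\rho(f)\le s(1/\mu)$.
\end{lema}

We call these maps $f$ \emph{blown-up tree maps}. The rationality is close to Theorem~B in the preprint version of \cite{PT}, and the use of ray pairs below follows the approach of \cite{Pi}.

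\begin{proof}
\emph{Step 1: every cycle in $V$ contains a critical point.} Start with a small edge of $T$ at a periodic vertex $v$. Pass to the small edge at $p(v)$ contained in its image, and continue. By (C) we reach a blown-up small edge, whose endpoint in the cycle is an endpoint of some $\alpha$.

\emph{Step 2: there are no long chains of degree one lifts.} Consider sequences $\sigma_0,\sigma_1,\dots$ of non-peripheral curves, or of simple loops at $\infty$ separating $V$, such that each $\sigma_n$ is isotopic rel $Z$ to a lift of $\sigma_{n+1}$ which maps bijectively onto it. We claim that no such sequence lies in finitely many isotopy classes.

Let $i(\sigma)\ge1$ be the least number of intersections with $T$ in the class of $\sigma$. Suppose $\sigma$ attains it and $\sigma'$ is a bijective lift. Then $\sigma'$ meets $p_\mu^{-1}(T)\supset T$ in $i(\sigma)$ points, so $i(\sigma')\le i(\sigma)$. If equality holds, then $\sigma'$ is minimal too and all these points lie on $T$. In that case $\sigma'$ crosses no blown-up arc $\alpha\subset T$. Otherwise it would enter a bigon next to $\alpha$, would have to leave it through $\alpha$ again, and so would not be minimal.

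If there are only finitely many classes, $i(\sigma_n)$ is constant for $n\ge n_0$. Lift a minimal representative of $\sigma_{n_0+k}$ successively $k$ times, and follow the orbit of a point where the last lift meets $T$. This gives a directed path of length $k$ in $\G$ with $\mu=1$ on every arrow. For large $k$ this contradicts (C).

\emph{Step 3: there is no obstruction.} A \emph{leg} at $v\in V$ is an arc from $\infty$ to $v$ which is otherwise disjoint from $T$. A leg at $p(v)$ has a lift by $p$ ending at $v$. The preimage of this lift under $c$ is a leg at $v$ and is a lift by $p_\mu$. Fix one leg at each vertex. Then for every $n$ and $v$, one of the fixed legs lifts by $p_\mu^n$ to a leg at $v$. Every non-peripheral curve meets one of these $\#V$ lifts. So for a given multicurve, the number of non-peripheral components of its $n$-th preimage is bounded in $n$. As in Lemma~\ref{levy}, an irreducible obstruction would then be a single cycle of degree one. This is excluded by Step 2.

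Thurston's theorem now gives $f$, and we use the equivalence to regard $Z$ as a marked set for $f$. By Step 1, $f$ is hyperbolic, and the critical orbits other than $\infty$ land in cycles in $V$. So they avoid the immediate basin $D_f$ of $\infty$, on which $f$ has degree $d_0$.

\emph{Step 4: $D_f$ is a Jordan domain.} Its boundary is locally connected \cite[\S19]{Mi}, so the closed internal rays depend continuously on their angles. Suppose rays with angles $t\ne t'$ land at the same point, and so form a loop $\sigma_0$. As there are no critical points in the Julia set, each $\sigma_n=f^n(\sigma_0)$ is again a loop formed by two distinct rays, and $f:\sigma_n\to\sigma_{n+1}$ is bijective. The set of pairs of angles whose rays land together is compact, so the $\sigma_n$ lie in finitely many isotopy classes rel $Z$.

If $\sigma_n$ does not separate $V$, its part beyond an equipotential is homotopic in $\Chat\setminus Z$ to an arc of that equipotential. Lifting by $f^n$ shows that $t$ and $t'$ are at distance at most $d_0^{-n}$. So $\sigma_n$ separates $V$ for all large $n$, contrary to Step 2. Hence distinct rays land at distinct points, and $f\in\R$.

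\emph{Step 5: the bound on $\rho(f)$.} The closed disk $\overline{D_f}$ misses $V$, so we may take for $G$ the image of $T$ under the equivalence. By induction on $n$, lifting isotopies, $p_\mu^{-n}(T)$ contains up to isotopy rel $Z$ the graph $H_n$ obtained from $T$ by applying the following rule $n$ times: subdivide each edge into its small edges, and replace each $\alpha$ by $\mu(\alpha)$ parallel copies.

An edge of $H_n$ is specified by a path $\epsilon_1\cdots\epsilon_n$ in $\G$ and a choice among $\mu(\epsilon_i)$ copies for each $i$. Give it the weight $\xi=\prod1/\mu(\epsilon_i)$, and give weight zero to the edges outside $H_n$. If at each stage we keep just one copy of each arc, chosen uniformly at random, we get a connected subgraph containing $V$, and $\xi(e)$ is the probability that it contains $e$. Each such subgraph meets every essential loop, so $\xi$ is admissible. Finally, $\sum\xi^2$ is the sum of the entries of $A(1/\mu)^n$.
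\end{proof}

For a rational map $g$ write $g^*(z)=\overline{g(\bar z)}$. Clearly $\rho(g^*)=\rho(g)$.

\begin{lema}\label{double}
Let $(p,T,V)$ and $(p,T,W)$ be tree maps with $V\subset W$. Let $f$ and $g$ be blown-up tree maps obtained from them, with multiplicities $\mu$ and $\nu$ respectively. Then some Jordan mating of $f$ and $g^*$ has a multicurve $\Gamma$ with
\[
\lambda(\Gamma)\ge s\Big(\frac1{\mu+\nu-1}\Big),
\]
where $s$ refers to the graph $\G$ of $(p,T,W)$. If $p_\mu$ commutes with the rotations by $(d_0-1)$-th roots of unity, this holds for every Jordan mating of $f$ and $g^*$.
\end{lema}

\begin{proof}
We first normalize the equivalence $f\circ\phi_1=\phi_0\circ p_\mu$. We may choose $\phi_0$ so that $\phi_0:\Delta\to\overline{D_f}$ is an inverse B\"ottcher coordinate. Let $\tau_t$ rotate $\Delta$ by $t$ turns and be the identity outside a thin collar of $\Delta$. Then $\phi_1$ is isotopic rel $\Delta\cup V$ to $\phi_0\circ\tau_t$ for some $t$ with $d_0t\in\mathbb Z$. Replacing $\phi_0$ by $\phi_0\circ\tau_r$ replaces $\phi_1$ by $\phi_1\circ\tau_{r/d_0}$, up to isotopy rel $\Delta\cup V$, because the other components of $p_\mu^{-1}(\Delta)$ contain no marked points. Take $r=d_0t/(d_0-1)$. Then $\phi_0$ and $\phi_1$ are isotopic rel $\Delta\cup V$, and on $\Delta$ they still equal an inverse B\"ottcher coordinate. Do the same for $g$.

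Let $\kappa(z)=1/\bar z$. The normalized equivalences fit together along the unit circle. They show that the Jordan matings of $f$ and $g^*$ are equivalent to the maps
\[
F_\omega=\begin{cases}\omega\,p_\mu(\omega^{-1}z)&\text{on }\overline\D,\\ \kappa\circ p_\nu\circ\kappa&\text{on }\Delta,\end{cases}
\qquad\omega^{d_0-1}=1.
\]
In the symmetric case these maps coincide. So it suffices to study $F=F_1$, which we mark by $Z'=V\cup\kappa(W)$.

For the edges $e$ of $(T,W)$ choose disjoint crosscuts $\beta_e$ of $\overline\D$, where $\beta_e$ crosses $T$ exactly once, inside $e$. Put $\gamma_e=\beta_e\cup\kappa(\beta_e)$. Each side of $\gamma_e$ contains a leaf of $T$ and its mirror image, and different curves partition $\kappa(W)$ differently. So the $\gamma_e$ form a multicurve rel $Z'$.

Let $\epsilon\subset e'$ be a small edge of $(p,T,W)$ with $p(\epsilon)=e$. The lift $\beta$ of $\beta_e$ by $p$ through $\epsilon$ is a crosscut which crosses $T'$ exactly once. Hence $\beta\cup\kappa(\beta)$ is homotopic to $\gamma_{e'}$. In passing to $F$, we insert $\mu(\epsilon)-1$ bigons where this curve crosses $T$, and $\nu(\epsilon)-1$ bigons where it crosses $\kappa(T)$. Each of these bigons is mapped homeomorphically onto the complement of an arc which $\gamma_e$ crosses exactly once. So it contains a single arc of $F^{-1}(\gamma_e)$, which joins its two sides and covers $\gamma_e$ once. We obtain a component of $F^{-1}(\gamma_e)$ homotopic to $\gamma_{e'}$, of degree $\mu(\epsilon)+\nu(\epsilon)-1$. Therefore the matrix of the multicurve is entrywise at least $A(1/(\mu+\nu-1))$.

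It remains to forget the points of $Z'\setminus P_F$. Let $\lambda>0$ be the leading eigenvalue of our multicurve, and $x\ge0$ a weighted sum of the $\gamma_e$, not zero, whose pull-back is at least $\lambda x$. By Step 1 above, $F^k(Z')\subset P_F$ for some $k$. A curve which is peripheral or contractible rel $P_F$ has no preimage under $F^k$ which is non-peripheral rel $Z'$. Hence $x$ remains non-zero when we forget the extra points. Forgetting commutes with pull-back, so the surviving classes form a multicurve rel $P_F$ with eigenvalue at least $\lambda$.
\end{proof}

By Step 1 these matings have periodic critical points. So they are not realizable when $s(1/(\mu+\nu-1))\ge1$.

\begin{proof}[Proof of part \textup{(2)}]
Put $\mu_0=d_1-d_0+1$, $\nu_0=d_2-d_0+1$ and $r=\mu_0+\nu_0$. The preimage of $[0,1/2]$ under $z^{d_0}$ is a star with center $c_0=0$. Let $c_1$ be the tip of one arm. In the interior of another arm choose points $c_{r-1},\dots,c_3,c_2$, in this order going outwards. Let $T$ be the arc of the star from $c_1$ to $c_2$, with vertex set $V=\{c_0,\dots,c_{r-1}\}$.

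The points $0,c_{r-1}^{d_0},\dots,c_2^{d_0},1/2$ lie in this order on $[0,1/2]$. Choose an orientation preserving homeomorphism $\psi$ of $\Chat$, equal to the identity on $\Delta$, which maps $[0,1/2]$ onto $T$ and these points to $c_1,c_0,c_{r-1},\dots,c_2$. Then $p(z)=\psi(z^{d_0})$ defines a tree map with $p(c_j)=c_{j+1}$, indices taken modulo $r$. Number the edges of $T$ consecutively $e_1=[c_1,c_0],e_2,\dots,e_{r-1}$. Then $p$ maps $e_1$ homeomorphically onto $T$, and $e_j$ onto $e_{j-1}$ for $j\ge2$.

Blow up the single arc $e_1$, with multiplicity $\mu_0$ for $f$ and $\nu_0$ for $g$. Every cycle of $\G$ passes through $e_1$, so (C) holds, and Lemma~\ref{tree} gives hyperbolic maps in $\R$ of degrees $d_1$ and $d_2$. There is exactly one first return path to $e_1$ of each length $1,\dots,r-1$. So if the arrows leaving $e_1$ have weight $t$ and the others have weight $1$, the spectral radius $s$ is determined by
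\[
t\,(s^{-1}+s^{-2}+\dots+s^{-(r-1)})=1.
\]
This implies $s<1+t$, so $\rho(f)<1+1/\mu_0$ and $\rho(g^*)<1+1/\nu_0$. For $t=1/(\mu_0+\nu_0-1)=1/(r-1)$ it gives $s=1$. By Lemma~\ref{double}, a Jordan mating of $f$ and $g^*$ is not realizable.

For the last assertion of (2), take $p(z)=bz(1-z^{d_0-1})$, where $b>0$ is chosen so that $\max_{[0,1]}p=1$. This polynomial commutes with the rotations by $(d_0-1)$-th roots of unity $\omega$, and these roots are its finite critical values. Let $T=\bigcup_\omega[0,\omega]$, and let $V$ consist of $0$ and the roots. Each arm of $T$ is folded twice over itself. Shrink $\mathbb C$ radially onto $\D$, rotate so that the boundary map is $z^{d_0}$, and extend by $z^{d_0}$ to $\Delta$. This gives a tree map with the same symmetry.

Use the vertex set $W=T\cap p^{-2}(V)$. The small edges in each arm then correspond to binary words of length three. On every arm blow up $000$, $010$, $011$ and $111$ with multiplicity $2$, symmetrically, and let $f=g$ be the resulting map. A periodic binary sequence is constant or contains $01$, so (C) holds. Applying \eqref{var} to the uniform Bernoulli measure on one arm gives
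\[
\log s\big(1/(2\mu-1)\big)\ge\log2-\tfrac12\log3>0.
\]
By Lemma~\ref{double}, no Jordan mating of $f$ and $f^*$ is realizable.
\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
By part (1), we need only find a non-realizable mating when $\rho(f)>1$.

Suppose first that $f$ is a blown-up tree map. Then $s(1/\mu)\ge\rho(f)>1$. Let $\eta$ be an ergodic measure attaining the maximum in \eqref{var} for $t=1/\mu$. Its entropy is positive, so it has no atoms. We look for a set of small measure which meets every orbit in $\Sigma$, as in Krieger's marker lemma \cite{Kr}.

Fix integers $L$ and $j$, and order the paths of length $j$ in $\G$ in any way. For $x\in\Sigma$ write $x[i]=x_i\cdots x_{i+j-1}$, and put
\begin{align*}
E&=\{x: x[0]\le x[i]\text{ for all }|i|\le L\},\\
E'&=\{x: x[0]=x[i]\text{ for some }1\le i\le L\}.
\end{align*}
Every orbit meets $E$, at a position where its least block occurs. If $x$ and its $i$-th shift both lie in $E$, with $1\le i\le L$, then $x\in E'$. So $L+1$ consecutive shifts of $E\setminus E'$ are disjoint, and $\eta(E)\le1/(L+1)+\eta(E')$. Since $\eta$ has no atoms, $\eta(E')\to0$ as $j\to\infty$ with $L$ fixed. Thus $\eta(E)$ can be made arbitrarily small.

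The set $E$ is defined by $k=2L+j$ consecutive coordinates. Let $W=T\cap p^{-(k-1)}(V)$. The small edges of $(p,T,W)$ lying in $T$ correspond to the paths of length $k$ in $\G$, and the path space of the new graph is again $\Sigma$. Blow up, with multiplicity $\nu=2$, the small edges which define $E$. Condition (C) holds because every orbit meets $E$, so we obtain $g\in\R$. Since $\mu+\nu-1\le\mu\nu$, formula \eqref{var} gives
\[
\log s\big(1/(\mu+\nu-1)\big)\ge\log s(1/\mu)-\eta(E)\log2.
\]
For small $\eta(E)$ this is positive, and Lemma~\ref{double} gives a non-realizable mating of $f$ and $g^*$. Letting $\eta(E)\to0$ and using part (1), we also see that $\rho(f)=s(1/\mu)$ whenever $s(1/\mu)>1$, and that the eigenvalue bound $\rho(f)$ is then sharp.

Now suppose that $\#P_f\le3$ and $\rho(f)>1$. Then $Q_f=\{a,b\}$ has two points. Join them by an arc $T\subset X_f$ whose interior avoids $\partial D_f$. Apart from the \emph{outer} face, which contains $o_f$, every face of the connected graph $f^{-1}(T)$ is mapped with degree one and so is a bigon. Collapsing the bigons gives a tree $T'$ whose edges carry multiplicities. Let $\mu_1,\dots,\mu_L$ be the multiplicities along the arc $T''\subset T'$ from $a$ to $b$. Any two arcs from $a$ to $b$ avoiding $o_f$ are isotopic rel $P_f$. So $f$ is equivalent to a map $p_\mu$ with $V=\{a,b\}$ and $s(1/\mu)=\sum1/\mu_i$.

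If $L=1$, every $f^{-n}(T)$ has an edge from $a$ to $b$, and \eqref{sub} gives $\rho(f)\le1$. So $L\ge2$. It suffices to show that all $\mu_i\ge2$, for then (C) holds and $f$ is a blown-up tree map.

Suppose some $\mu_i=1$. A crosscut of $X_f$ which crosses $T$ once lifts, through the corresponding edge, to a crosscut separating $a$ from $b$. All such crosscuts are isotopic in $X_f\setminus\{a,b\}$, so the lifting can be repeated indefinitely. The lifts shrink as in Lemma~\ref{short}. Hence one of the two points, say $a$, lies on $\partial D_f$.

If a vertex $v$ of $f^{-1}(T)$ is mapped into $\partial D_f$, the internal ray to $f(v)$ lifts to an internal ray of $D_f$ in every corner of the outer face at $v$. An inner vertex of $T''$ has at least two such corners. Since $D_f$ is a Jordan domain, no inner vertex is mapped into $\partial D_f$. So all inner vertices are mapped to $b$, and $b\notin\partial D_f$. Adjacent vertices have different images, so $L=2$ and $f(b)=a$. But $b$ has a corner in the outer face, so an internal ray of $D_f$ lands at $b$. This contradiction completes the proof.
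\end{proof}

\end{document}
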